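\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cont}{\mathrm{Cont}_0}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cHZ}{c_{\mathrm{HZ}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A sharp contact two-ball theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a contact version of Gromov's two-ball theorem in $\R^{2n}\times S^1$ and show that it is sharp. For $n\geq2$, two closed prequantized balls of capacities $a,b\geq1$ can be moved by compactly supported contact isotopies to disjoint subsets of the open prequantized ball of capacity $C$ if and only if $\lfloor a\rfloor+\lfloor b\rfloor<C$. The same inequality, applied to the two largest balls, solves the contact packing problem for any number of balls, provided that at most $2^{\lfloor n/2\rfloor}$ of them have capacity at least $2$. The obstruction comes from generating functions. The packings are explicit, and they beat the symplectic bounds at every scale.
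\end{abstract}

\maketitle

\section{Introduction}

Gromov's paper on pseudoholomorphic curves \cite{Gro} contains two basic obstructions to symplectic embeddings of balls. To state them, write $w=x+iy$ for a point of $\C^n=\R^{2n}$, and set
\[
\lambda=\tfrac12\textstyle\sum_l(x_l\,\ud y_l-y_l\,\ud x_l),\qquad I(w)=\pi|w|^2 .
\]
Let $B(a)=\{I<a\}$ and $\overline B(a)=\{I\leq a\}$ be the open and closed balls of capacity $a$. By the non-squeezing theorem, $B(a)$ embeds symplectically in the cylinder $\{\pi|w_1|^2<C\}$ only if $a\leq C$. By the two-ball theorem, $B(a)$ and $B(b)$ embed disjointly in $B(C)$ only if $a+b\leq C$. A third obstruction of this kind, the camel theorem, was found by Eliashberg and Gromov \cite{EG}. The two-ball theorem is the origin of the symplectic packing problem, studied by McDuff and Polterovich \cite{MP} and many others. Siegel and Yao \cite{SY} conjectured that for $n\geq3$ volume is the only other obstruction to packing a ball by balls, and a solution of the problem in these dimensions is announced in \cite{OAI}.

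We study the packing problem in $\R^{2n}\times S^1$, where $S^1=\R/\Z$ has coordinate $z$ and the contact form is $\alpha=\ud z-\lambda$. We write $\Cont$ for the group of time-one maps of compactly supported contact isotopies. In 2006, Eliashberg, Kim and Polterovich \cite{EKP} proved that no element of $\Cont$ maps $\overline B(a)\times S^1$ into $\{\pi|w_1|^2<C\}\times S^1$ if there is an integer in $[C,a]$. They also showed that for $n\geq2$ and $a<1$ the set $\overline B(a)\times S^1$ can be mapped into any $B(C)\times S^1$. Sandon \cite{San} gave a proof of their non-squeezing theorem by generating functions. Chiu \cite{Chi} and Fraser \cite{Fra} removed the integer condition when the target is a ball: for $a\geq1$, the set $\overline B(a)\times S^1$ can be mapped into $B(C)\times S^1$ only if $a<C$. See \cite{FSZ,Zha,Arl} for further developments. In 2018, Allais \cite{All} proved a contact camel theorem, again under the assumption that an integer separates the two capacities. We know of no earlier contact version of the two-ball theorem.

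We say that the balls of capacities $a_1,\dots,a_N$ \emph{pack} $B(C)\times S^1$ if there are $\phi_1,\dots,\phi_N\in\Cont$ such that the sets $\phi_j(\overline B(a_j)\times S^1)$ are pairwise disjoint subsets of $B(C)\times S^1$. Some condition on the embeddings is needed here, since every prequantized ball has a contact embedding in an arbitrarily small open set \cite{EKP}. Our main result is the following.

\begin{thm}\label{thm:main}
Let $n\geq2$, $N\geq2$ and $a_1\geq\dots\geq a_N\geq1$. Assume that at most $2^{\lfloor n/2\rfloor}$ of the $a_j$ are greater than or equal to $2$. Then the balls of capacities $a_1,\dots,a_N$ pack $B(C)\times S^1$ if and only if
\[
\lfloor a_1\rfloor+\lfloor a_2\rfloor<C .
\]
\end{thm}

The assumption always holds for two balls, and it holds for $N$ arbitrary balls as soon as $n\geq2\lceil\log_2N\rceil$. Balls of capacity less than $1$ play no role, because they can be squeezed and then placed near the boundary of the target.

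In view of the theorem of Chiu and Fraser, one might expect the integer parts to be an artefact of the method. They are not. Two balls of capacity $100.99$ pack $B(200.01)\times S^1$, while two balls of capacity $101$ do not pack $B(202)\times S^1$.

Each half of Theorem~\ref{thm:main} follows from a more general statement. Call a compactly supported function $H:\R^{2n}\to[0,\infty)$ \emph{slow} if its Hamiltonian flow has no non-constant periodic orbit of period at most $1$. For an open set $U$, let $\cHZ(U)$ be the supremum of $\max H$ over the slow functions supported in $U$. This is a version of the Hofer--Zehnder capacity \cite{HZ}, and $\cHZ(B(a))\geq a$.

\begin{thm}\label{thm:rigid}
Let $n\geq1$, let $p,q$ be positive integers, and let $U_1,U_2\subset\R^{2n}$ be open sets with $\cHZ(U_1)>p$ and $\cHZ(U_2)>q$. If there are $\phi_1,\phi_2\in\Cont$ such that $\phi_1(U_1\times S^1)$ and $\phi_2(U_2\times S^1)$ are disjoint subsets of $B(C)\times S^1$, then $p+q<C$.
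\end{thm}

Like the camel theorem of \cite{All}, this statement implies its symplectic model. Suppose that compactly supported Hamiltonian diffeomorphisms move $U_1$ and $U_2$ to disjoint subsets of $B(C)$. Conjugating by a dilation of ratio $\sqrt\nu$ and lifting to $\R^{2n}\times S^1$ gives $\nu\cHZ(U_1)+\nu\cHZ(U_2)-2<\nu C$ for large $\nu$. Hence $\cHZ(U_1)+\cHZ(U_2)\leq C$.

In the next theorem, cubes have their edges parallel to the axes, and a cube of side $0$ is a point.

\begin{thm}\label{thm:flex}
Let $d\in\{1,2\}$, $n\geq d$, $m=\lfloor n/d\rfloor$ and $a_1,\dots,a_N\geq1$. If the open cube $(0,C-d)^m$ contains pairwise disjoint closed cubes of sides $\lfloor a_j\rfloor+1-d$, $1\leq j\leq N$, then the balls of capacities $a_1,\dots,a_N$ pack $B(C)\times S^1$.
\end{thm}

The case $d=2$ gives Theorem~\ref{thm:main}. The case $d=1$ shows that $s^n$ balls of any capacity $a<p+1$ pack $B(C)\times S^1$ when $C>sp+1$, for all positive integers $s$ and $p$. For $s\geq2$, and $a$ and $C$ close to these bounds, the total symplectic volume of the balls exceeds that of $B(C)$. So the exact volume inequality fails at every scale.

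We do not solve the packing problem for arbitrarily many large balls in a fixed dimension. For $2\leq N\leq2^n$, Theorems~\ref{thm:rigid} and~\ref{thm:flex} place the infimum of the admissible $C$ between $\lfloor a_1\rfloor+\lfloor a_2\rfloor$ and $\lfloor a_1\rfloor+\lfloor a_2\rfloor+1$. We do not know whether the first value is always the right one.

The proof of Theorem~\ref{thm:rigid} relies on the spectral invariant of Viterbo \cite{Vit}, in the contact form given to it by Bhupal \cite{Bhu} and Sandon \cite{San}. We compose a contactomorphism supported in the two sets with a full rotation of a large ball, and then shrink this ball to the target. Rotation loops serve a similar purpose in the work of Alizadeh, Atallah and Cant \cite{AAC} on the spectral diameter of symplectic ellipsoids.

To prove Theorem~\ref{thm:flex}, we contract each ball onto a singular helicoid. We then place the helicoids so that their projections to $\R^{2n}$ overlap while their $z$-coordinates differ. The contraction uses the twist map of \cite{EKP} with a fractional angle, and is inspired by the skeleta of Biran \cite{Bir} and the contractions of Courte and Massot \cite{CM}. The placement is modelled on Traynor's symplectic packings \cite{Tra}.

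\subsection*{Organization of the paper}
Section~\ref{se:pre} fixes conventions and recalls the spectral invariant. Section~\ref{se:spec} computes it for the contactomorphisms that we need. Section~\ref{se:emb} contains the two geometric constructions. The three theorems are proved in Section~\ref{se:thm}.

\section{Preliminaries}\label{se:pre}

\subsection{Lifts of Hamiltonian flows}\label{se:lift}
For $w\in\C\setminus\{0\}$, we define $\theta(w)\in\R/\Z$ by $w=|w|e^{2\pi i\theta(w)}$, so that $\lambda=I\,\ud\theta$ on $\C\setminus\{0\}$.

The contact Hamiltonian of a contact vector field $Y$ is $\alpha(Y)$. An element of $\Cont$ is \emph{supported in} an open set if it is the time-one map of a contact Hamiltonian with compact support in that set.

A function $H_t$ on $\C^n$ has a Hamiltonian flow $g_t$, given by $\dot w=-i\nabla H_t$. As a contact Hamiltonian independent of $z$, it generates the \emph{lift}
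\[
(w,z)\mapsto(g_t(w),z+S_t(w)),\qquad \ud S_t=g_t^*\lambda-\lambda .
\]
Let $g$ be the time-one map of a complete Hamiltonian flow, and let $S$ be any primitive of $g^*\lambda-\lambda$. Adding a constant to the Hamiltonian and cutting it off, we see that $(w,z)\mapsto(g(w),z+S(w))$ agrees on any given compact set with an element of $\Cont$.

For $H=h(I)$, the time-one map of the lift is
\begin{equation}\label{eq:radial}
(w,z)\mapsto\big(e^{-2\pi ih'(I)}w,\ z+h(I)-Ih'(I)\big).
\end{equation}

\subsection{The spectral invariant}
Every $\phi\in\Cont$ has a unique lift $\widetilde\phi$ to $\R^{2n}\times\R$ that is the identity for large $|w|$. A point $(w,z)$ is a \emph{translated point} of \emph{action} $A$ if $\widetilde\phi(w,z)=(w,z+A)$ and $\phi^*\alpha=\alpha$ at that point. The set of all actions is denoted by $\Spec(\phi)$. It contains $0$, and it is the set of critical values of a generating function of $\phi$.

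Let $c(\phi)$ be the min-max value of this generating function associated with the orientation class. We use the following results of \cite[Section~3]{San} and \cite[Section~4]{Vit}; see also \cite{Bhu} and \cite[Section~2]{All}. These papers use another primitive of $\ud\lambda$, which makes no difference up to a strict contactomorphism.

\begin{prop}[Viterbo, Bhupal, Sandon]\label{prop:c}
The map $c:\Cont\to[0,\infty)$ has the following properties.
\begin{enumerate}
\item\label{c:spec} The set $\Spec(\phi)$ is compact and nowhere dense, and contains $c(\phi)$.
\item\label{c:cont} The function $c$ is continuous along smooth paths whose supports stay in a compact set.
\item\label{c:mon} If $\psi\phi^{-1}$ is the time-one map of a non-negative compactly supported contact Hamiltonian, then $c(\phi)\leq c(\psi)$. This applies in particular if $\phi$ and $\psi$ are generated by Hamiltonians $H_t\leq K_t$.
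\item\label{c:pos} If $\phi\neq\mathrm{id}$ is the time-one map of a non-negative compactly supported Hamiltonian independent of $z$, then $c(\phi)>0$.
\end{enumerate}
\end{prop}

The function $c$ is not invariant under conjugation. As in \cite{San}, we replace invariance by the following observations.

\begin{lem}\label{lem:basic}
Let $\phi,\psi\in\Cont$.
\begin{enumerate}
\item\label{b:conj} $\Spec(\phi\psi\phi^{-1})\cap\Z=\Spec(\psi)\cap\Z$.
\item\label{b:disj} If $\phi$ and $\psi$ are supported in disjoint open sets, then $\Spec(\phi\psi)=\Spec(\phi)\cup\Spec(\psi)$.
\item\label{b:sign} If $A\notin\Spec(\psi_t)$ for all $t$ along a path as in Proposition~\ref{prop:c}\,(\ref{c:cont}), then the sign of $c(\psi_t)-A$ is constant.
\end{enumerate}
\end{lem}

\begin{proof}
A translated point of integer action is a fixed point of $\psi$. The conformal factor at a fixed point is invariant under conjugation, and $\widetilde\phi$ commutes with the integer translations of $z$. This proves (\ref{b:conj}). For (\ref{b:disj}), note that every point has a neighborhood on which $\widetilde\phi\widetilde\psi$ equals one of the two factors while the other is the identity. Point (\ref{b:sign}) follows from Proposition~\ref{prop:c}\,(\ref{c:spec}) and (\ref{c:cont}).
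\end{proof}

\section{Some properties of the spectral invariant}\label{se:spec}

\subsection{Bumps}
A \emph{bump of height} $b>0$ is a smooth compactly supported function $h(I)\geq0$ such that $h(0)=b$, $-1<h'\leq0$, and $h'<0$ wherever $0<h<b$. Bumps are slow, and for $b<a$ there is a bump of height $b$ supported in $B(a)$.

\begin{lem}\label{lem:bump}
The time-one map of a bump of height $b$ satisfies $c=b$. The time-one map of a compactly supported Hamiltonian $H_t\leq b$ satisfies $c\leq b$.
\end{lem}

\begin{proof}
By \eqref{eq:radial}, the spectrum of the first map is $\{0,b\}$, and $c\neq0$ by Proposition~\ref{prop:c}\,(\ref{c:pos}). For the second statement, compare $H_t$ with a bump of height $b$ that is constant on the support of $H$.
\end{proof}

\subsection{Twisting along a sphere}\label{se:twist}
Fix $\eps>0$ and a smooth function $\varphi$ such that $\varphi(x)=0$ for $x\leq-\eps$, $\varphi(x)=x$ for $x\geq\eps$, and $0<\varphi'<1$ on $(-\eps,\eps)$. For $s>\eps$, let $\tau_s^t$ be the contact flow of $K_s=\varphi(s-I)\geq0$, and let $\tau_s=\tau_s^1$.

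By \eqref{eq:radial}, $\widetilde\tau_s$ is the translation $z\mapsto z+s$ on $\{I\leq s-\eps\}$ and the identity on $\{I\geq s+\eps\}$. Between these two sets it rotates $w$ by less than a full turn, so it has no translated point there. Consequently
\begin{equation}\label{eq:twist}
\Spec(\tau_s\psi)=\{0\}\cup\big(s+\Spec(\psi)\big)
\end{equation}
for every $\psi$ supported in $B(s-\eps)\times S^1$. In particular $c(\tau_s)=s$, by Proposition~\ref{prop:c}\,(\ref{c:pos}).

\begin{lem}\label{lem:shrink}
Let $\psi$ be supported in $B(C-\eps)\times S^1$, with $c(\psi)>0$. Then for every $L\geq C$,
\[
c(\psi)\leq C-L+c(\tau_L\psi).
\]
\end{lem}

\begin{proof}
For $s\in[C,L]$, monotonicity gives $c(\tau_s\psi)\geq c(\psi)>0$. By \eqref{eq:twist}, the continuous function $s\mapsto c(\tau_s\psi)-s$ therefore takes its values in $\Spec(\psi)$. This set is nowhere dense, so the function is constant. Thus $c(\psi)\leq c(\tau_C\psi)=C-L+c(\tau_L\psi)$.
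\end{proof}

\subsection{Slow Hamiltonians}
Let $H$ be slow, let $\eta^t$ be its lifted flow, and let $V(H)$ be its set of critical values. For $0<|t|\leq1$, the translated points of $\eta^t$ lie over the critical points of $H$. Hence
\begin{equation}\label{eq:slow}
\Spec(\eta^t)=t\,V(H)\qquad\text{for }|t|\leq1 .
\end{equation}
The first equality in the next lemma is classical. The second says that the twist turns the minimum of $-H$ into the selected value.

\begin{lem}\label{lem:slow}
Assume that $H$ attains its maximum $M>0$ at the origin. Let $L>M$ be such that $H$ is supported in $B(L-\eps)$. Then
\[
c(\eta^1)=M\qquad\text{and}\qquad c(\tau_L\eta^{-1})=L-M .
\]
\end{lem}

\begin{proof}
By \eqref{eq:twist} and \eqref{eq:slow}, the continuous function $t\mapsto c(\tau_L\eta^{-t})$ on $[0,1]$ takes its values in $\{0\}\cup[L-M,L]$. It equals $L$ at $t=0$, so it never vanishes. It follows that
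\[
A=\frac{c(\eta^t)}{t}\qquad\text{and}\qquad A'=\frac{L-c(\tau_L\eta^{-t})}{t}
\]
belong to the nowhere dense set $V(H)$ for $t\in(0,1]$. They are therefore independent of $t$, and at most $M$.

Let $0<b<M$, and choose $a>0$ such that $H\geq b$ on $B(a)$. For small $t>0$ there is a bump $h(I)$ of height $tb$ supported in $B(a)$, and then $h(I)\leq tH$. Lemma~\ref{lem:bump} and monotonicity give $A\geq b$.

The path $r\mapsto\tau_L^r\eta^{-tr}$ is generated by $K_L-tH\circ\tau_L^{-r}$. Since $\tau_L^r$ preserves $I$, this Hamiltonian is at most $K_L-h(I)$. The latter is a non-increasing function of $I$, because $K_L=L-I$ on $B(a)$ and $h'>-1$. Its maximum is thus $L-tb$, and Lemma~\ref{lem:bump} gives $A'\geq b$. Letting $b\to M$ concludes the proof.
\end{proof}

\section{Some contact embeddings}\label{se:emb}

Throughout this section, $d\in\{1,2\}$ and $m=\lfloor n/d\rfloor\geq1$.

\subsection{Contracting a ball onto a helicoid}
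Let $k\geq2$ be an integer. We define a monomial $f$ of degree $k$ on $\C^d$ and a closed cone $\Gamma\subset\C^d$ as follows:
\[
\begin{array}{lll}
d=1:& f(u)=u_1^k,&\Gamma=\{f\in[0,\infty)\},\\[3pt]
d=2:& f(u)=u_1^{k-1}u_2,\quad&\Gamma=\{f\in[0,\infty),\ |u_1|^2\leq(k-1)|u_2|^2\}.
\end{array}
\]
Set
\[
H=\beta(|u|^2)\Im f,\qquad \beta(s)=(1+s)^{1-k/2}.
\]
This Hamiltonian is invariant under multiplication by $\zeta=e^{2\pi i/k}$.

\begin{lem}\label{lem:flow}
The Hamiltonian flow $g_t$ of $H$ is complete. For every compact set $K\subset\C^d$ and every $\eps>0$, we have
\[
\dist(g_t(u),\Gamma)\leq\eps\,(1+|g_t(u)|)
\]
for all $u\in K$ and all large enough $t$.
\end{lem}

\begin{proof}
Let $f'$ be the vector of complex partial derivatives of $f$, and let $s=|u|^2$. Hamilton's equation reads
\[
\dot u=\beta\,\overline{f'}-2i\beta'(\Im f)\,u .
\]
Euler's identity $\sum_ju_j\partial_jf=kf$ gives
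\begin{equation}\label{eq:s}
\dot s=2k\beta\Re f .
\end{equation}
In particular $|\dot s|\leq\mathrm{const}\cdot(1+s)$, so the flow is complete. Euler's identity also gives $k^2|f|^2\leq s|f'|^2$, and hence
\begin{equation}\label{eq:Ref}
\frac{\ud}{\ud t}\Re f=\beta\Big(|f'|^2-\frac{k(k-2)(\Im f)^2}{1+s}\Big)\geq\frac2k\,\beta\,|f'|^2 .
\end{equation}
If $d=2$, put $Q=|u_1|^2-(k-1)|u_2|^2$. This function is conserved, because $H$ is invariant under $u\mapsto(e^{it}u_1,e^{-i(k-1)t}u_2)$. If $d=1$, put $Q=0$. In both cases
\[
\Gamma=\{\Im f=0,\ \Re f\geq0,\ Q\leq0\}.
\]

Suppose that the lemma fails. Then there are $t_\nu\to\infty$ and $u^\nu\in K$ such that $v^\nu=g_{t_\nu}(u^\nu)$ satisfies $\dist(v^\nu,\Gamma)>\eps(1+|v^\nu|)$. After passing to a subsequence, we are in one of two cases.

Assume first that $|v^\nu|\to\infty$ and $v^\nu/|v^\nu|\to v$. The sequences $H(v^\nu)$ and $Q(v^\nu)$ are bounded, and $\Re f(v^\nu)$ is bounded below by \eqref{eq:Ref}. By homogeneity, $\Im f(v)=0$, $Q(v)=0$ and $\Re f(v)\geq0$. So $v\in\Gamma$ and $\dist(v^\nu,\Gamma)=o(|v^\nu|)$, a contradiction.

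Assume now that $v^\nu\to v$. By \eqref{eq:s} and \eqref{eq:Ref}, the maximum of $s$ on any orbit segment is attained at one of its ends. So the segments from $u^\nu$ to $v^\nu$ stay in a fixed ball, and the backward orbit of $v$ is bounded. Let $v^\infty$ be a limit point of this orbit as $t\to-\infty$. The monotone quantity $\Re f$ is constant on the orbit of $v^\infty$, so $f'(v^\infty)=0$ by \eqref{eq:Ref}. This forces $v^\infty_1=0$, hence $f(v^\infty)=0$ and $Q(v^\infty)\leq0$. Therefore $H(v)=0$, $\Re f(v)\geq0$ and $Q(v)\leq0$. Again $v\in\Gamma$, a contradiction.
\end{proof}

We now split the coordinates of $\C^n$ into $m$ blocks. The $l$-th block is $w_l$ if $d=1$, and $(w_l,w_{m+l})$ if $d=2$. If $d=2$ and $n$ is odd, the last coordinate belongs to no block. Let $\Gamma_k\subset\C^n$ be the cone of points all of whose blocks lie in $\Gamma$. It is invariant under $\zeta$, so we can define the compact set
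\[
\Sigma_k=\big\{(w,z)\in\overline B(k)\times S^1:\ e^{-2\pi iz/k}w\in\Gamma_k\big\},
\]
which we call a \emph{helicoid}.

Put $\kappa=k+1-d$. We shall need two properties of a point $(w,z)\in\Sigma_k$. The first is
\begin{equation}\label{eq:size}
\sum_{l=1}^mI(w_l)\leq\kappa .
\end{equation}
This is clear for $d=1$. For $d=2$, the left-hand side $r$ satisfies $r\leq(k-1)(k-r)$, that is, $r\leq k-1$. The second is that, if $l\leq m$ and $w_l\neq0$, then
\begin{equation}\label{eq:phase}
z=\begin{cases}\kappa\,\theta(w_l)&\text{if }d=1,\\ \kappa\,\theta(w_l)+\theta(w_{m+l})&\text{if }d=2.\end{cases}
\end{equation}
In the second case $w_{m+l}\neq0$, by the inequality in the definition of $\Gamma$.

\begin{prop}\label{prop:contract}
Let $a<k$. For every neighborhood $\mathcal N$ of $\Sigma_k$, there is $\phi\in\Cont$ such that $\phi(\overline B(a)\times S^1)\subset\mathcal N$.
\end{prop}

\begin{proof}
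Consider the diffeomorphism
\[
\Theta:\C^n\times\R\to B(k)\times\R,\qquad
\Theta(u,z)=\big(\nu(u)\,e^{2\pi iz/k}u,\ z\big),\qquad \nu=(1+I/k)^{-1/2}.
\]
We have $\Theta^*\lambda=\nu^2(\lambda+I\,\ud z/k)$, so that $\Theta^*\alpha=\nu^2\alpha$. Moreover, $\Theta$ conjugates the map $(u,z)\mapsto(\zeta^{-1}u,z+1)$ to the translation of $z$ by $1$. The preimage of $\overline B(a)\times\R$ is $K\times\R$ for a closed ball $K$.

Let $\eps>0$. Apply the flow of Lemma~\ref{lem:flow} to each block for a long time, and multiply the sum of the Hamiltonians by a radial cut-off equal to $1$ on a very large ball. We obtain a compactly supported $\zeta$-invariant Hamiltonian on $\C^n$ whose time-one map sends $K$ into
\[
W=\{u:\dist(u,\Gamma_k)\leq\eps(1+|u|)\}.
\]
Its lifted flow on $\C^n\times\R$ commutes with $(u,z)\mapsto(\zeta^{-1}u,z+1)$. After conjugation by $\Theta$, this flow descends to a compactly supported contact isotopy of $B(k)\times S^1$. We extend it by the identity and call $\phi$ its time-one map.

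Every point of $\phi(\overline B(a)\times S^1)$ is represented by $(w,z)=\Theta(u,z)$ with $u\in W$. Since $\nu(u)(1+|u|)\leq1+\sqrt{k/\pi}$, we have
\[
\dist\big(e^{-2\pi iz/k}w,\Gamma_k\big)\leq\eps\big(1+\sqrt{k/\pi}\big).
\]
A nearest point of the cone $\Gamma_k$ has norm at most $|w|$, so it lies in $B(k)$. The same bound therefore holds for the distance from $(w,z)$ to $\Sigma_k$. It remains to choose $\eps$ small.
\end{proof}

\subsection{Overlapping discs}
By \eqref{eq:phase}, the $z$-coordinate of a point of a helicoid is governed by the phase $\kappa\theta(w_l)$. We now place discs in the plane so that their phases differ wherever they overlap. This is possible for overlaps of area less than $1$.

\begin{lem}\label{lem:discs}
Let $\kappa_1,\dots,\kappa_N$ be positive integers, and let $[b_j,b_j+\kappa_j]$ be intervals contained in $(0,X)$. Write $i\prec j$ if $b_i+\kappa_i-1<b_j$, and let $D_j=\{w\in\C:I(w)\leq\kappa_j\}$.

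There is $\sigma>0$ with the following property. For every $\eps>0$, there are compactly supported Hamiltonian diffeomorphisms $g_j$ of $\C$ and primitives $S_j$ of $g_j^*\lambda-\lambda$ such that:
\begin{enumerate}
\item\label{d:size} for $w\in D_j$, we have $|S_j(w)|\leq\eps$ and $I(g_j(w))\leq XI(w)/\kappa_j+\eps$;
\item\label{d:phase} if $i\prec j$, $w\in D_i$, $w'\in D_j$ and $g_i(w)=g_j(w')$, then $w$ and $w'$ are non-zero and
\[
\kappa_i\theta(w)-\kappa_j\theta(w')\in[\sigma,1-\sigma]\mod\Z .
\]
\end{enumerate}
\end{lem}

\begin{proof}
If $i\prec j$, then $b_i<b_j$ and $b_i+\kappa_i-b_j<1$. We can therefore fix $\gamma>0$, and then $\delta,\sigma>0$, so small that the intervals $J_j=[b_j,b_j+\kappa_j+\delta]$ lie in $(0,X)$ and that
\begin{equation}\label{eq:constants}
\gamma(b_j-b_i)-4\delta\geq\sigma,\qquad b_i+\kappa_i-b_j+\gamma X+5\delta\leq1-\sigma
\qquad\text{whenever }i\prec j .
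\end{equation}

\emph{Step 1: triangles.}
In an auxiliary plane with coordinates $(x,y)$ and form $\lambda$, consider the open cone $\mathcal K=\{0<y<Xx\}$ and the triangles
\[
T_j=\{(x,tx):0\leq x\leq\sqrt2,\ t\in J_j\}.
\]
The part of $T_j$ where the slope $t$ lies in a subinterval of $J_j$ has area equal to the length of that subinterval. The formulas
\[
I\circ G=Xx^2/2,\qquad \theta\circ G=y/(Xx)
\]
define an embedding $G:\mathcal K\to\C$ with $G^*\lambda=\lambda$.

Let $\rho\in(0,1)$ be a parameter, to be chosen small at the end, and put $O_j=(\rho,\rho b_j)\in\mathcal K$. Then $O_j+T_j\subset\mathcal K$. If $b_i\neq b_j$, the vector $O_j-O_i$ is vertical and non-zero, so $O_j\notin O_i+T_i$. Choose a closed disc $\Delta$ centered at $0$, of radius at most $\rho$ and area at most $\delta$, so small that $O_j+\Delta\subset\mathcal K$ for all $j$ and that
\begin{equation}\label{eq:apex}
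(O_j+\Delta)\cap\big(O_i+(T_i\cup\Delta)\big)=\varnothing\qquad\text{whenever }b_i\neq b_j .
\end{equation}

\emph{Step 2: from discs to triangles.}
Since $T_j$ has area $\kappa_j+\delta$, there is a compact domain $\Omega_j\subset T_j\cup\Delta$ of area $\kappa_j$ that contains $0$ in its interior and has a smooth boundary transverse to the rays from $0$. Let $\vartheta_j$ be an orientation-preserving diffeomorphism of $\R/\Z$ such that the part of $\Omega_j$ between the rays of arguments $\vartheta_j(\theta)$ and $\vartheta_j(\theta')$ has area $\kappa_j(\theta'-\theta)$. The map
\[
h_j:(I,\theta)\mapsto\big(I/\vartheta_j'(\theta),\ \vartheta_j(\theta)\big)
\]
preserves $\lambda$, commutes with dilations, and sends $D_j\setminus\{0\}$ onto $\Omega_j\setminus\{0\}$.

The set $\Omega_j\setminus T_j$ has area at most $\delta$, and $T_j\setminus\Omega_j$ has area at most $2\delta$. So for $t\in J_j$, the area of $\Omega_j$ between the rays of slopes $b_j$ and $t$ in the half-plane $\{x>0\}$ differs from $t-b_j$ by at most $2\delta$. We are free to precompose $\vartheta_j$ with a rotation, and we do so in such a way that
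\begin{equation}\label{eq:slope}
\kappa_j\theta(w)\in t-\gamma b_j+[-2\delta,2\delta]\mod\Z
\end{equation}
whenever $h_j(w)$ is a point of $T_j\setminus\{0\}$ of slope $t$.

We next smooth $h_j$ at the origin. An isotopy from the identity to $\vartheta_j$ shows that $h_j$ is the time-one map of a Hamiltonian that is homogeneous of degree $2$. Cutting it off near $0$ gives an area-preserving diffeomorphism $\bar h_j$ of the plane that equals $h_j$ outside a disc $E_j$ centered at $0$. The form $\bar h_j^*\lambda-\lambda$ has a primitive supported in $E_j$. After conjugating $\bar h_j$ by a dilation, we may assume that $E_j\subset D_j$, that $\bar h_j(E_j)\subset\Delta$, and that this primitive is bounded by $\rho$. We have $\bar h_j(D_j)=\Omega_j$.

Define
\[
g_j(w)=G\big(O_j+\bar h_j(w)\big)
\]
for $w$ near $D_j$. Like every symplectic embedding of a closed disc in the plane, this map extends from $D_j$ to a compactly supported Hamiltonian diffeomorphism.

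\emph{Step 3: verification.}
The translation by $O_j$ changes $\lambda$ by the differential of a linear function of size $O(\rho)$ on $\Omega_j$. So $S_j$ can be chosen of size $O(\rho)$ on $D_j$. Since $x\leq\sqrt2$ on $\Omega_j$ and $h_j$ commutes with dilations, the $x$-coordinate of $O_j+\bar h_j(w)$ lies between $0$ and $2\rho+\sqrt{2I(w)/\kappa_j}$. This proves (\ref{d:size}) for small $\rho$.

Under the hypothesis of (\ref{d:phase}), let $(x,y)=O_i+\bar h_i(w)=O_j+\bar h_j(w')$. By \eqref{eq:apex}, this point lies neither in $O_i+\Delta$ nor in $O_j+\Delta$. Hence $w\notin E_i$ and $w'\notin E_j$, and we have $h_i(w)\in T_i$, $h_j(w')\in T_j$ and $x>\rho$. The slopes of $h_i(w)$ and $h_j(w')$ are
\[
t_i=\frac{y-\rho b_i}{x-\rho}\in J_i,\qquad t_j=\frac{y-\rho b_j}{x-\rho}\in J_j .
\]
Since $b_i<b_j$, it follows that
\[
0<t_i-t_j\leq b_i+\kappa_i+\delta-b_j .
\]
By \eqref{eq:slope}, the difference $\kappa_i\theta(w)-\kappa_j\theta(w')$ is congruent to $t_i-t_j+\gamma(b_j-b_i)$ up to an error of at most $4\delta$. We conclude by \eqref{eq:constants}.
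\end{proof}

\section{Contact two-ball theorem}\label{se:thm}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Choose slow functions $H_j$ supported in $U_j$, with maxima $M_1>p$ and $M_2>q$. Multiplying them by suitable constants slightly less than $1$, we may assume that $p\notin V(H_1)$ and $q\notin V(H_2)$. We may also assume that $U_j$ is bounded. After translating $U_j$ and modifying $\phi_j$ accordingly, $H_j$ attains its maximum at the origin.

Let $\eta_j^t$ be the lifted flow of $H_j$, and put
\[
\psi_j^t=\phi_j\eta_j^t\phi_j^{-1},\qquad \psi=\psi_1^1\psi_2^{-1}.
\]
The flows $\psi_1^t$ and $\psi_2^t$ are supported in disjoint open sets. Both are supported in $B(C-\eps)\times S^1$ for some $\eps>0$, and we use this $\eps$ to define the twists $\tau_s$. Let $(\phi_j^r)_{r\in[0,1]}$ be a compactly supported contact isotopy from the identity to $\phi_j$.

We first join $\eta_1^1$ to $\psi$ by the path
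\[
r\mapsto\phi_1^r\eta_1^1(\phi_1^r)^{-1},\qquad\text{followed by}\qquad t\mapsto\psi_1^1\psi_2^{-t},\quad t\in[0,1].
\]
By Lemma~\ref{lem:basic} and \eqref{eq:slow}, an integer in the spectrum of an element of this path either belongs to $V(H_1)$ or is non-positive. So $p$ is never in the spectrum. Since $c(\eta_1^1)=M_1>p$ by Lemma~\ref{lem:slow}, we obtain
\begin{equation}\label{eq:lower}
c(\psi)>p .
\end{equation}

We next join $\eta_2^{-1}$ to $\psi$ by the path
\[
r\mapsto\phi_2^r\eta_2^{-1}(\phi_2^r)^{-1},\qquad\text{followed by}\qquad t\mapsto\psi_1^t\psi_2^{-1},\quad t\in[0,1].
\]
An integer in the spectrum of an element of this path either belongs to $-V(H_2)$ or is non-negative. So $-q$ is never in the spectrum.

Choose an integer $L>\max(C,M_2)$ so large that the whole path is supported in $B(L-\eps)\times S^1$, and compose the path with $\tau_L$ on the left. By \eqref{eq:twist}, the positive integer $L-q$ is never in the spectrum of the resulting path. At its starting point, Lemma~\ref{lem:slow} gives $c(\tau_L\eta_2^{-1})=L-M_2<L-q$. Hence
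\begin{equation}\label{eq:upper}
c(\tau_L\psi)<L-q .
\end{equation}

Combining \eqref{eq:lower} and \eqref{eq:upper} with Lemma~\ref{lem:shrink}, we get
\[
p<c(\psi)\leq C-L+c(\tau_L\psi)<C-q. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flex}]
Put $k_j=\lfloor a_j\rfloor+1\geq2$ and $\kappa_j=k_j+1-d\geq1$. The given cubes have the form
\[
\prod_{l=1}^m[b_{jl},\,b_{jl}+\kappa_j-1]\subset(0,C-d)^m .
\]
Choose $X<C-d+1$ such that $b_{jl}+\kappa_j<X$ for all $j$ and $l$. For each $l$, apply Lemma~\ref{lem:discs} to the intervals $[b_{jl},b_{jl}+\kappa_j]$. Let $\sigma$ be the smallest of the $m$ resulting constants, and choose $\eps>0$ such that
\[
2m\eps<\sigma,\qquad X+d-1+m\eps<C .
\]
Let $g_{jl}$ and $S_{jl}$ be the corresponding maps and primitives. By Section~\ref{se:lift}, there is $\Psi_j\in\Cont$ that is given on $\Sigma_{k_j}$ by
\[
\Psi_j(w,z)=\Big(g_{j1}(w_1),\dots,g_{jm}(w_m),\,w_{m+1},\dots,w_n,\ z+\sum_{l=1}^mS_{jl}(w_l)\Big).
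\]
By \eqref{eq:size}, the coordinates $w_1,\dots,w_m$ of a point of $\Sigma_{k_j}$ lie in the disc $D_j$, so the conclusions of Lemma~\ref{lem:discs} apply to them.

We first check that $\Psi_j(\Sigma_{k_j})\subset B(C)\times S^1$. Let $(w,z)\in\Sigma_{k_j}$. By Lemma~\ref{lem:discs}\,(\ref{d:size}), by \eqref{eq:size} and since $X>\kappa_j$, the value of $I$ at $\Psi_j(w,z)$ is at most
\[
I(w)+\Big(\frac X{\kappa_j}-1\Big)\sum_{l=1}^mI(w_l)+m\eps\ \leq\ k_j+X-\kappa_j+m\eps\ =\ X+d-1+m\eps\ <\ C .
\]

We next check that these images are pairwise disjoint. Suppose that $\Psi_i(w,z)=\Psi_j(w',z')$ with $i\neq j$, $(w,z)\in\Sigma_{k_i}$ and $(w',z')\in\Sigma_{k_j}$. The two cubes are disjoint. So, after exchanging $i$ and $j$ if necessary, there is $l$ such that $b_{il}+\kappa_i-1<b_{jl}$. By Lemma~\ref{lem:discs}\,(\ref{d:phase}), the coordinates $w_l$ and $w_l'$ are non-zero. If $d=2$, we also have $w_{m+l}=w'_{m+l}$. In both cases, \eqref{eq:phase} gives
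\[
z-z'=\kappa_i\theta(w_l)-\kappa_j\theta(w_l')\in[\sigma,1-\sigma]\mod\Z .
\]
On the other hand, the last components of $\Psi_i(w,z)$ and $\Psi_j(w',z')$ are equal, so $z-z'$ is within $2m\eps<\sigma$ of an integer. This is a contradiction.

The compact sets $\Sigma_{k_j}$ therefore have neighborhoods $\mathcal N_j$ whose images $\Psi_j(\mathcal N_j)$ are pairwise disjoint subsets of $B(C)\times S^1$. Since $a_j<k_j$, Proposition~\ref{prop:contract} gives $\phi_j\in\Cont$ mapping $\overline B(a_j)\times S^1$ into $\mathcal N_j$. The maps $\Psi_j\phi_j$ form the required packing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $p_j=\lfloor a_j\rfloor\geq1$. Suppose that the balls pack $B(C)\times S^1$. By compactness, the same contactomorphisms send $B(a_1+\delta)\times S^1$ and $B(a_2+\delta)\times S^1$ to disjoint subsets of $B(C)\times S^1$ for some $\delta>0$. Since $\cHZ(B(a_j+\delta))>p_j$, Theorem~\ref{thm:rigid} gives $p_1+p_2<C$.

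Conversely, suppose that $p_1+p_2<C$, and let $m=\lfloor n/2\rfloor$. Then $C>2$, and
\[
(p_i-1)+(p_j-1)<C-2\qquad\text{for all }i\neq j .
\]
By assumption, at most $2^m$ of the numbers $p_j-1$ are positive. Place closed cubes with these sides in $(0,C-2)^m$, each very close to a different corner. They are pairwise disjoint by the inequality above. The remaining cubes are points, which we choose distinct and outside the previous cubes. Theorem~\ref{thm:flex} with $d=2$ now gives the packing.
\end{proof}

\end{document}
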